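\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title{Neural codes, intractability, and convexity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How hard is it to tell whether a list of overlap patterns can be drawn with convex sets in the plane? In neuroscience, the sets are the place fields of an animal exploring a flat environment, and the list is a neural code. Chen, Frick, and Shiu asked whether convexity of codes is decidable. In the plane, Bukh and Jeffs showed that it is, and the best known lower bound is hardness for the existential theory of the reals. We prove that the planar problem is hard for nondeterministic exponential time, both for open and for closed convex sets. It follows, with no unproved hypothesis, that the problem lies neither in NP nor in coNP. Hence no efficiently checkable collection of obstructions characterizes the planar convex codes. We also construct planar convex codes with $O(n)$ neurons and $O(n)$ codewords for which every planar realization contains a set with $2^n$ sides. The arguments rely on elementary convex and projective geometry.
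\end{abstract}

\maketitle

\section{Introduction}

Is there a good description of the codes that come from convex sets in the plane? The \emph{code} of sets $U_1,\dots,U_n$ records, for each point, which of the sets contain it. For instance, $\{12,13,1,2,3,\emptyset\}$ is the code of three open disks in a row, with $U_1$ in the middle. If we delete the codeword $1$, then no convex open sets have the resulting code, because $U_1$ would be split by the disjoint open sets $U_2$ and $U_3$. One would like an equally short explanation for every code that fails to be convex.

The question arises in the study of \emph{place cells}. Such a neuron is active while an animal is in a roughly convex region of its environment, so the joint activity of several place cells is the code of a family of convex sets~\cite{CIVY}. In the standard experiments the animal moves on a flat surface, which makes the plane the case of most direct interest.

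Much of the theory consists of obstructions to convexity. The first were the local obstructions of~\cite{GI,what-makes}. Chen, Frick, and Shiu~\cite{CFS} proved that these characterize the codes of good covers, and found a stronger obstruction based on collapsibility. Further obstructions come from convex unions~\cite{JN}, sunflowers~\cite{LSW,Jeffs}, and wheels~\cite{wheels}.

Chen, Frick, and Shiu also began the study of the associated decision problems, and asked whether convexity itself is decidable. Bukh and Jeffs~\cite{BJ} answered this for the plane. They showed that a planar convex code on $n$ neurons is realized by polygons with $2^{O(n\log n)}$ vertices, which gives an algorithm running in exponential space. In the other direction, Kunin, Lienkaemper, and Rosen~\cite{KLR} used line arrangements to prove hardness for $\exists\R$, the class defined by the existential theory of the reals. This class lies within polynomial space, so the two bounds are exponentially far apart. If one asks only which sets intersect, the problem belongs to $\exists\R$ (see~\cite{Tancer}), and one might have expected the same for codes.

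We prove that the exponential cost cannot be avoided. Planar convexity is hard for NEXP, nondeterministic exponential time, even when the code is given as an explicit list of codewords (Theorem~\ref{thm:main}). Ordered by polynomial-time reducibility, the picture is now as follows:
\begin{center}
NP $\ \le\ \exists\R\ \le\ $ PSPACE $\ \le\ $ NEXP $\ \le\ $ planar convexity $\ \le\ $ EXPSPACE.
\end{center}
Unlike hardness for NP or $\exists\R$, this has unconditional consequences. Every algorithm needs exponential time, and neither planar convexity nor its failure always has a short, efficiently checkable certificate (Corollary~\ref{cor:uncond}).

The geometric reason is that a small code can force a very complicated shape. Bukh and Jeffs showed that a polygonal realization of a code $\C$ needs at least $|\C|/8n$ vertices, and left open whether their upper bound is necessary. We give codes with $O(n)$ neurons and $O(n)$ codewords that need $2^n$ sides (Theorem~\ref{thm:sides}). We then run a computation along these sides, with real numbers passed forward by convexity.

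Several ingredients have precedents. Rigid line arrangements go back to von Staudt, and codes of half-planes appear in~\cite{CGIK,KLR}. Our rigidity argument for closed sets adapts the sunflower idea of~\cite{LSW,Jeffs}. Extra codewords are produced by shaving caps off a disk, as in~\cite{what-makes,CGIK}. Storing words as digits of numbers is classical~\cite{Paterson}, as is computing by straight-line motion between flat pieces~\cite{AMP}. Monniaux~\cite{Monniaux} encoded computations in convex invariants of programs, and Gottesman and Irani~\cite{GoI} encoded the input in the length of a translation-invariant system.

Section~\ref{sec:background} collects background. Section~\ref{sec:ladder} forces exponentially many sides, Section~\ref{sec:compute} shows how convex sets compute, and Section~\ref{sec:main} combines the two. Section~\ref{sec:discussion} poses some questions, and Appendix~\ref{app:frame} constructs a rigid coordinate frame.

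\section{Background}\label{sec:background}

\subsection{Codes and rules}
A \textbf{code} is a collection of subsets, called \textbf{codewords}, of a finite set of \textbf{neurons}. All our codes contain $\emptyset$. Given subsets of the plane indexed by the neurons, the \textbf{pattern} of a point is the set of neurons whose sets contain it. The sets \textbf{realize} the code formed by all their patterns.

\begin{defn}
A code is \textbf{planar open-convex} (respectively, \textbf{planar closed-convex}) if it is realized by open (respectively, closed) convex sets in $\R^2$.
\end{defn}

We treat the two cases together. Fix one of them, and let ``planar convex'' and ``realization'' refer to that case. The input to the decision problem is the list of codewords.

A \textbf{rule} is a Boolean formula whose variables are neurons. We write rules as inclusions, such as $A\cap B\subseteq C\cup D$. A family of sets \textbf{obeys} a rule if all its patterns do. If every codeword obeys a rule, then so does every realization. We name each neuron after the set that it is meant to represent.

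\subsection{Exponential time and Post's problem}
Let NE be the class of sets $L$ of integers $N\ge2$ that a nondeterministic Turing machine accepts in time $N^{O(1)}$. Integers are written in binary, so this time is exponential in the length of the input. By padding, NE contains a NEXP-complete set.

We use the standard reduction from Turing machines to the modified Post correspondence problem \cite[Section~8.5]{HU} in the following form.

\begin{lem}\label{lem:post}
Let $L\in\mathrm{NE}$. There are a finite alphabet with letters $\#,q_0,e$, finitely many pairs $(u_i,v_i)$ of nonempty words, and an integer $c$, such that $N\in L$ if and only if there are indices with
\begin{equation}\label{eq:post}
\#\,u_{i_1}\cdots u_{i_s}\;=\;\#\,q_0\,e^N\#\,v_{i_1}\cdots v_{i_s},\qquad s=N^c .
\end{equation}
\end{lem}

\begin{proof}
Take a nondeterministic one-tape machine that accepts $\{e^N\mid N\in L\}$ in polynomial time. The standard reduction, applied to all of its transitions, gives the initial pair $(\#,\#q_0e^N\#)$ and further pairs of nonempty words that depend only on the machine. Every solution spells out an accepting computation. Conversely, an accepting computation gives a solution of polynomial length in which the initial pair occurs only once. One of the pairs is $(\#,\#)$, so this solution can be padded to length $N^c$.
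\end{proof}

For comparison, we recall the known upper bound. By \cite[Theorem~1]{BJ}, a planar convex code on $n$ neurons is realized by polygons with at most $4\cdot6^n(n+1)!$ vertices in total. The existence of such polygons is a sentence about the reals of exponential length with two blocks of quantifiers. It can therefore be decided in exponential space~\cite{Renegar}.

\subsection{Rigid frames}
The next result lets a code fix finitely many half-planes, up to a projective transformation. We view $\R^2$ as a chart of the projective plane.

\begin{prop}\label{prop:frame}
Let $\Omega$ be an open triangle with rational vertices, let $P\subseteq\Omega$ be nonempty, compact and convex, and let $\LL_0$ be a finite set of rational lines that miss $P$. For $\ell\in\LL_0$, let $f_\ell$ be an affine function that vanishes on $\ell$ and is positive on $P$. There is a code $\mathcal F$, whose neurons include $V_\ell^+$ and $V_\ell^-$ for $\ell\in\LL_0$, with the following properties.
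\begin{enumerate}
\item It has a realization in an affine chart $\Pi\supseteq\overline\Omega$ whose pattern is constant on a neighborhood of $P$. Within $\Omega$, the set $V_\ell^\pm$ is given by $\pm f_\ell>0$ in the open case and by $\pm f_\ell\ge0$ in the closed case.
\item For every realization in $\R^2$, there is a projective transformation $\varphi$ with $\varphi(\overline\Omega)\subseteq\R^2$ such that, for $\ell\in\LL_0$ and $p\in\Omega\setminus\ell$, the pattern of $\varphi(p)$ contains $V_\ell^\pm$ if and only if $\pm f_\ell(p)>0$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:frame}. We call $\mathcal F$ a \textbf{frame}.

\section{Small codes can force exponentially many sides}\label{sec:ladder}

We build layers of polygons that approach a parabola. Each layer has twice as many sides as the previous one and is forced by it. Only boundedly many layers interact near any point, which keeps the code small.

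\subsection{The ladder}
The \textbf{depth} of a point $(x,y)$ is $z=x^2-y$, and we usually specify points by $x$ and $z$. For a pair $\lambda=(a,h)$, put
\[
f_\lambda\;=\;(x-a)^2+h-z\;=\;y-2ax+a^2+h .
\]
We identify $\lambda$ with the line $f_\lambda=0$. Every nonvertical line has this form, and a point is \textbf{above} $\lambda$ if $f_\lambda>0$. The line through the two points of depth $h$ with $x=a\pm d$ is $(a,h-d^2)$. Translating $x$ at fixed depth is an affine map of the plane, and so is $(x,z)\mapsto(2x,4z)$. The \textbf{level-$j$ coordinates} of a point are $(2^jx,4^jz)$.

Fix integers $\rho\ge10$ and $M\ge6\rho$, and put $H=\rho^2$.

\begin{defn}
Use level-$j$ coordinates. A \textbf{line of level $j$} is a line $\lambda=(a,h)$ with $a\in\Z$ and $h\in\{1,\dots,H\}$; the level is part of its data. Define the open convex sets
\[
U_\lambda=\bigcap_{k\in\Z}\{f_{(a+kM,h)}>0\},\qquad W_j=\{z<H+2\}.
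\]
The \textbf{ladder of height $n$} consists of these sets for $0\le j\le n$.
\end{defn}

The set $U_\lambda$ depends on $a$ only modulo $M$, so each level has $MH+1$ neurons. We will often use the following fact, in level-$j$ coordinates:
\begin{equation}\label{eq:local}
\text{if $h>0$ and a point of $W_j$ is not above $(a,h)$, then $|x-a|<\rho+1$.}
\end{equation}

\begin{lem}\label{lem:ladder-rules}
The ladder obeys the following rules, written in level-$j$ coordinates.
\begin{itemize}
\item[(L1)] $U_{(a-1,H)}\cap U_{(a+1,H)}\subseteq U_{(a,H)}\cup W_j$, for lines of level $j$.
\item[(L2)] $U_\beta\cap U_\mu\subseteq U_\lambda$ and $W_j\cap U_\lambda\subseteq U_\beta\cup U_\mu$, whenever $\lambda$ and $\mu$ have level $j$, the line $\beta$ has level $j+1$, the first parameters of $\beta$ and $\mu$ differ by at most $5$, and $5f_\lambda=4f_\beta+f_\mu$.
\end{itemize}
\end{lem}

\begin{proof}
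For (L1), take a point of the left side that is not in $U_{(a,H)}$. After changing $a$ by a multiple of $M$, we have $(x-a)^2+H\le z<(|x-a|-1)^2+H$. Thus $|x-a|<1/2$ and $z<H+1$.

For (L2), note that $U_\beta$ has period $M/2$, and that the linear relation persists when all three lines are translated by a multiple of $M$. This gives the first inclusion. Now take a point of $W_j$ outside $U_\beta\cup U_\mu$. It is not above the translate of $\beta$ by some $kM/2$, and not above the translate of $\mu$ by some $k'M$. By \eqref{eq:local}, we have $|k-2k'|M/2<2\rho+7\le M/2$, so $k=2k'$. Hence the point is not above the translate of $\lambda$ by $k'M$.
\end{proof}

\subsection{Each level forces the next}
Let $\wt U_\lambda$ and $\wt W_j$ be arbitrary convex sets, indexed by the neurons of the ladder. For a line $\lambda=(a,h)$ of level $j$, let $I_\lambda$ be the segment of $\lambda$ on which $|x-a|\le\rho$, in level-$j$ coordinates.

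\begin{defn}
The line $\lambda$ is \textbf{pinned} if $\wt U_\lambda$ has nonempty interior, lies in $\{f_\lambda\ge0\}$, and has $I_\lambda$ in its closure.
\end{defn}

In that case, $\wt U_\lambda$ contains all points above $\lambda$ that are close enough to a given relative interior point of $I_\lambda$. Put $d_j=2^j\rho+6\rho$.

\begin{prop}\label{prop:pin}
Suppose that these convex sets obey \textup{(L1)} and \textup{(L2)}, and that the lines of level $0$ with $|a|\le d_0$ are pinned. Then, for $0\le j\le n$ and in level-$j$ coordinates:
\begin{enumerate}
\item the lines of level $j$ with $|a|\le d_j$ are pinned;
\item the interior of $\wt W_j$ contains all points with $|x|\le d_j-2\rho$ and $0\le z\le H$.
\end{enumerate}
\end{prop}

\begin{proof}
We assume (1) for $j$, and prove (2) for $j$ and (1) for $j+1$. All coordinates are those of level $j$.

\underline{Proof of (2)}. For an integer $a$ with $|a|<d_j$, let $p_a$ be the point with $x=a$ and $z=H+1$. The pinned lines $(a\pm1,H)$ cross there, and $f_{(a,H)}(p_a)<0$. By (L1), the points near $p_a$ that are above both crossing lines belong to $\wt W_j$. So $p_a$ is in the closure of $\wt W_j$.

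Take a point as in (2), and let $a_0$ be an integer nearest to $x$. Consider the polygon with vertices $p_a$ for $|a-a_0|\le\rho+1$. Its short sides have depth at least $H+3/4$. At our value of $x$, its long side has depth at most $1/4+H+1-(\rho+1)^2<0$. Thus the point is interior to the polygon, and hence to $\wt W_j$.

\underline{Proof of (1)}. Let $\beta=(b,g)$ be a line of level $j+1$ in the required range. In our coordinates this means
\[
b\in\tfrac12\Z,\qquad g\in\tfrac14\Z,\qquad 0<g\le H/4,\qquad |b|\le d_j-3\rho .
\]
Let $p$ be the point of $\beta$ with $x=b+\xi$. The line through $p$ with first parameter $b+\theta$ has second parameter
\[
h(\theta)=g+2\xi\theta-\theta^2,
\]
and its affine function is $f_\beta-2\theta(x-b-\xi)$.

Fix a sign, and choose $\delta$ of that sign with $|\delta|\in\{\frac12,1\}$ and $b+\delta\in\Z$. The numbers $\xi$ with $h(\delta)\in\Z$ form an arithmetic progression of difference at most $1$. So at least two of them have the chosen sign and satisfy $\rho/2\le|\xi|<\rho/2+2$. For such $\xi$, the numbers $b+5\delta$ and
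\[
h(5\delta)=5h(\delta)-4g-20\delta^2
\]
are also integers. For $\theta\in\{\delta,5\delta\}$ we have
\[
1\le\tfrac12(\rho-5)\le h(\theta)\le H/4+5\rho+20\le H .
\]
Therefore $\lambda=(b+\delta,h(\delta))$ and $\mu=(b+5\delta,h(5\delta))$ are pinned lines of level $j$, and (L2) applies to $\beta,\lambda,\mu$.

Since $|\xi-\theta|<\rho$, the point $p$ is in the relative interiors of $I_\lambda$ and $I_\mu$. Its depth is $g+\xi^2\le H/4+(\rho/2+2)^2\le H$, so it is interior to $\wt W_j$. Near $p$, rule (L2) shows that $\wt U_\beta$ contains the wedge $f_\lambda>0>f_\mu$ and misses the wedge $f_\lambda<0<f_\mu$. Hence $\wt U_\beta$ has nonempty interior, and $p$ is on its boundary.

Using both signs, we obtain four boundary points on $\beta$ whose convex hull contains $I_\beta$. A line through three boundary points of a planar convex set supports the set. The first wedge lies above $\beta$, so $\beta$ is pinned.
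\end{proof}

\subsection{From rules to codes}\label{sec:codes}
We now tie level $0$ to a frame and turn rules into a code. We allow further sets besides the ladder, for use in Section~\ref{sec:main}. Put $Z=H+M^2$, and fix an integer $r$ with $4^r\ge Z$.

A \textbf{graded family} of height $n$ is a finite family of open convex sets that includes the ladder, in which each member $G$ has a level $j\in\{0,\dots,n\}$ and satisfies
\begin{equation}\label{eq:graded}
\{z<4^{-j}\}\subseteq G\subseteq\{z<4^{-j}Z\}.
\end{equation}
Each member has the form $\{z<\psi(x)\}$ with $\psi$ continuous. Hence slightly increasing the depth of a point does not change its pattern. Likewise, the pattern of the closures at a point equals the pattern of the open sets at a point of slightly smaller depth.

Call a set of these neurons \textbf{banded} if, for some $j\ge0$, it contains all neurons of level less than $j$ and none of level at least $j+r$. By \eqref{eq:graded}, every pattern of a graded family is banded. If each level has a bounded number of members, then there are only $O(n)$ banded sets.

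For each line $\lambda$ of level $0$ with $|a|\le d_0$, choose an open rational triangle $T_\lambda\subseteq U_\lambda$ with base $I_\lambda$ and apex above the midpoint of the base. Make it so flat that the lines $\lambda',\lambda''$ of its other sides have second parameter greater than $1/2$. Let $D$ be an open disk that contains the closures of these triangles and a point of negative depth. Apply Proposition~\ref{prop:frame} to $P=\overline D\cap\{z\le1/2\}$, a triangle $\Omega\supseteq\overline D$, and all the lines $\lambda,\lambda',\lambda''$. Let $\tau$ be the pattern of the frame on $P$.

\textbf{Truncate} a graded family by replacing each member $G$ with $G\cap D$ in the open case, and with $\overline G\cap\overline D$ in the closed case. Together with the frame, these are convex sets in $\Pi$. For each $\lambda$ as above, they obey the following rules.
\begin{itemize}
\item[(L0)] $V_\lambda^+\cap V_{\lambda'}^-\cap V_{\lambda''}^-\subseteq U_\lambda$, and $G\subseteq V_\lambda^+$ for each member $G$ of level $0$ that lies above $\lambda$.
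\end{itemize}
Their patterns at points of $\Pi\setminus P$ are the \textbf{outer} patterns. These contain no neuron of level greater than $r$, so they depend only on the members of level at most $r$. An \textbf{inner} pattern is the union of $\tau$ with any banded set.

\begin{lem}\label{lem:code}
Fix the neurons of a graded family, and its members of level at most $r$. Let $\mathcal R$ be a set of rules on these neurons that includes \textup{(L1)} and \textup{(L2)} and is obeyed by all outer patterns. Let $\C$ consist of the outer patterns and those inner patterns that obey $\mathcal R$.
\begin{enumerate}
\item If the remaining members can be chosen so that the graded family obeys $\mathcal R$, then $\C$ is planar convex.
\item Given a planar realization of $\C$, there is a projective transformation $\varphi$ such that the preimages in $\Omega$ of its sets are convex, obey $\mathcal R$, and satisfy the hypotheses of Proposition~\ref{prop:pin}. For $G$ and $\lambda$ as in \textup{(L0)}, the preimage $\wt G$ lies in $\{f_\lambda\ge0\}$.
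\end{enumerate}
\end{lem}

\begin{proof}
For (1), the frame and the truncated family realize a subcode of $\C$ that contains all outer patterns. Some arc of $\partial D$ has negative depth, and near it all truncated sets coincide with the disk. For each inner pattern in $\C$, choose a small cap of the disk along this arc, with all caps disjoint. Cut this cap off exactly those truncated sets that do not belong to the pattern. The sets stay convex and open (or closed), and they now realize $\C$.

For (2), the restriction of $\C$ to the neurons of the frame is $\mathcal F$, so Proposition~\ref{prop:frame} provides $\varphi$. The preimages obey $\mathcal R$ in $\Omega$. They also obey it outside $\Omega$, because $\emptyset$ is an outer pattern. All codewords obey (L0), since $\tau$ contains each $V_\ell^+$ and no $V_\ell^-$. This gives the last assertion and shows that $T_\lambda\subseteq\wt U_\lambda\subseteq\{f_\lambda\ge0\}$. Thus $\lambda$ is pinned.
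\end{proof}

A \textbf{side} of a planar convex set is a maximal nondegenerate segment in its boundary.

\begin{thm}\label{thm:sides}
For every $n$, there is a planar convex code with $O(n)$ neurons and $O(n)$ codewords such that every planar realization contains a set with at least $2^n$ sides.
\end{thm}

\begin{proof}
Take $\rho=10$ and $M=60$, and apply Lemma~\ref{lem:code} to the ladder of height $n+3$ with the rules (L1) and (L2). The code is planar convex by Lemma~\ref{lem:ladder-rules}. In every realization, Proposition~\ref{prop:pin} pins the lines $(kM,1)$ of level $n+3$ for $1\le k\le2^n$. They give distinct sides of a single set.
\end{proof}

\section{Computing with convex sets}\label{sec:compute}

The last level of the ladder will let us impose conditions inside exponentially many copies of a fixed triangle. In this section we show that such conditions can express a computation. We work in ordinary coordinates $(x,y)$, with the affine map
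\[
\sigma(x,y)=(x+3,\;y+3x).
\]

\begin{defn}
A \textbf{periodic system} consists of finitely many symbols and finitely many clauses. A \textbf{clause} is a pair $(S,\Phi)$, where $S$ is an open rational triangle with no vertical side, and $\Phi$ is a Boolean formula in variables $X$ and $X^{\rm next}$, with $X$ ranging over the symbols. Each clause is either \textbf{permanent} or \textbf{timed}. A \textbf{schedule} assigns a nonnegative integer time to each timed clause, and $k^*$ denotes the largest of these times.

Suppose that a convex set $X[k]$ is given for each symbol $X$ and each $k\in\Z$. A clause \textbf{holds at time $k$} if $\Phi$ is true at every point of $\sigma^k(S)$, where $X$ means membership in $X[k]$ and $X^{\rm next}$ means membership in $X[k+1]$.
\begin{enumerate}
\item The sets form a \textbf{solution} if each timed clause holds at its time and each permanent clause holds at times $0,\dots,k^*$.
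\item A solution is \textbf{$K$-tame} if the permanent clauses hold at all times $k\in\Z$, and each $\sigma^{-k}(X[k])$ is a half-plane $y>\alpha x+\alpha'$ with $|\alpha|,|\alpha'|\le K$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:system}
Let $L\in\mathrm{NE}$. There are a periodic system, a constant $K$, and schedules computable from $N$ in polynomial time, with $k^*=N^{O(1)}$, such that
\[
N\in L\ \Longrightarrow\ \text{there is a $K$-tame solution},\qquad
\text{there is a solution}\ \Longrightarrow\ N\in L .
\]
\end{prop}

We first describe a program, then its geometry, and then give the proof.

\subsection{A program for Post's problem}
Take the data of Lemma~\ref{lem:post}, and identify the letters with distinct nonzero digits in a base $b\ge32$. Let $\varepsilon>0$ be a small rational number, chosen below. For a word $w=w_1\cdots w_p$, put
\[
\val w=\varepsilon\sum_{i=1}^p w_i\,b^{\,i-p-1},\qquad \gamma_w^\pm(t)=b^{-p}t\pm\val w .
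\]
The number $\val w\in[0,\varepsilon)$ determines $w$, and $\gamma^\pm_{w}(\pm\val{w'})=\pm\val{w'w}$.

The program has eight registers $\mathsf u^\pm,\mathsf v^\pm,\mathsf w^\pm,\mathsf c^\pm$, all empty at negative times. It initializes $\mathsf w^\pm$ to $\pm\val{\#q_0}$ at time $0$, and $\mathsf u^\pm$ to $\pm\val{\#}$ at time $N+1$. At each time it chooses a pair $(u_i,v_i)$ and executes the following instructions.
\[
\begin{array}{llll}
\text{condition}&\text{source}&\text{destination}&\text{map}\\ \hline
\text{always}&\mathsf w^\pm&\mathsf w^\pm&\gamma_e^\pm\\
\text{the time is }N&\mathsf w^\pm&\mathsf v^\pm&\gamma_\#^\pm\\
\text{pair $i$ is chosen}&\mathsf u^\pm&\mathsf u^\pm&\gamma_{u_i}^\pm\\
\text{pair $i$ is chosen}&\mathsf v^\pm&\mathsf v^\pm&\gamma_{v_i}^\pm\\
\text{always}&\mathsf v^\pm&\mathsf c^\pm&t\mapsto t/32
\end{array}
\]
An instruction reads its source at time $k$ and writes the image to its destination at time $k+1$. It is skipped if the source is empty. A register that is neither initialized nor written to is empty. No register ever receives two values.

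Put $k^*=N+1+N^c$. At time $k^*$, the registers $\mathsf u^\pm$ and $\mathsf v^\pm$ contain $\pm\val u$ and $\pm\val v$, where $u$ and $v$ are the two sides of \eqref{eq:post} for the pairs chosen at times $N+1,\dots,k^*-1$. So $N\in L$ if and only if some sequence of choices gives $\val u=\val v$.

\subsection{Screens and moves}
We store values on four parametrized lines, called \textbf{screens}:
\[
s_0(t)=(t,t),\quad s_1(t)=(1+t,t),\quad s_2(t)=(2+\tfrac74t,\,t),\quad s_3(t)=\sigma(s_0(t))=(3+t,4t).
\]
Each register $R$ has symbols $R_0,R_1,R_2$, and we write $R_3=R_0^{\rm next}$.

A \textbf{move} carries a value from a symbol on screen $l$ to a symbol on screen $l+1$. It has a \textbf{focus} $F$ and a map $g$. Every instruction has a map $\gamma(t)=\kappa t+\eta$ with $0<\kappa\le1/32$ and $|\eta|<\varepsilon$. If its source is $R$ and its destination is $R'$, it gives the first move below. Every register $R$ gives the other two.
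\[
\begin{array}{lll}
\text{move}&\text{focus }F&g(t)\\ \hline
R_0\to R_1'&(1+16\eta,\,16\eta)/(1-16\kappa)&16\gamma(t)\\
R_1\to R_2&(3,0)&4t/(8+3t)\\
R_2\to R_3&(4,0)&t/(8-6t)
\end{array}
\]
In each case, direct substitution gives
\begin{equation}\label{eq:focus}
s_{l+1}(g(t))=\theta\,s_l(t)+(1-\theta)F,
\end{equation}
with $\theta$ equal to $16\kappa$, $4/(8+3t)$, and $2/(4-3t)$, respectively. For small $|t|$ we have $0<\theta<1$. The last two maps compose to $t\mapsto t/16$, so the three moves together carry out $\gamma$. All values that occur satisfy $|t|\le16\varepsilon$.

Choose the following open rational triangles, each of diameter less than $\delta$ and without vertical sides. The triangles $S_l^\uparrow$ and $S_l^\downarrow$ lie above and below screen $l$, and each has a side on the screen with $s_l(0)$ in its relative interior. The triangle $Q_l$ contains $s_l(1)$, and $Q_-$ contains $s_0(-1)$. We choose $\delta$ sufficiently small in terms of the finitely many numbers $\kappa$. Having fixed these triangles, we choose $\varepsilon$ sufficiently small. Finally, let $\Delta$ be the open triangle with vertices $(0,0)$ and $(\pm1,2)$, and let $\nabla$ be the one with vertices $(\frac23,0)$ and $(\frac23\pm2,-1)$.

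Introduce a symbol $C_i$ for each pair, a symbol $B$ for each move, and two symbols $Y^\pm$. The clauses are as follows. They are permanent unless a time is stated.
\begin{itemize}
\item[(C1)] $Q_l\subseteq R_l$ for each register $R$ and $l=0,1,2$. Also $Q_0\subseteq C_i$ for each $i$, and $Q_-\subseteq\bigcup_iC_i$.
\item[(C2)] For each move $R_l\to R'_{l+1}$, with symbol $B$ and focus $F$,
\[
F+\Delta\subseteq B,\qquad S_l^\downarrow\cap R_l\subseteq B,\qquad S_{l+1}^\uparrow\cap B\subseteq R'_{l+1}.
\]
If the move comes from an instruction for pair $i$, then the left side of the middle clause is intersected with $C_i$. If it comes from an instruction for time $N$, then the middle clause has time $N$.
\item[(C3)] $s_0(t)+\Delta\subseteq R_0$ at the time when $R$ is initialized to $t$.
\item[(C4)] At time $k^*$: $\ S_0^\downarrow\cap\mathsf u_0^\pm\subseteq Y^\pm$, $\ S_1^\downarrow\cap\mathsf c_1^\mp\subseteq Y^\pm$, and $\nabla\cap Y^\pm=\emptyset$.
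\end{itemize}
Only the schedule depends on $N$.

\begin{proof}[Proof of Proposition~\ref{prop:system}]
When discussing time $k$, we apply $\sigma^{-k}$ and omit $k$ from the notation.

\underline{A solution implies $N\in L$}. Say that $R_l$ \emph{carries} $t$ if $s_l(t)$ is in its closure. By (C1), the points $s_l(t')$ with $t<t'<1$ are then interior to $R_l$. At each time, (C1) also gives an index $i$ with $s_0(-1)\in C_i$, and then $s_0(t')$ is interior to $C_i$ for $|t'|<1$. Run the program with these choices.

Consider a move whose condition is met and whose source $R_l$ carries $t$. Take $t'$ slightly larger than $t$. By (C2), the set $B$ contains all points of $S_l^\downarrow$ near $s_l(t')$. The focus is below screen $l$, so the segment from $s_l(t')$ to $F$ enters the interior of $B$ at once. Since $F$ is in the closure of $B$, the whole open segment is interior to $B$. By \eqref{eq:focus}, this segment contains $s_{l+1}(g(t'))$. The last clause of (C2) now shows that $R'_{l+1}$ carries $g(t')$. Letting $t'\to t$, we see that it carries $g(t)$.

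By (C3) and induction, the symbols carry all values computed by the program. At time $k^*$, the symbol $\mathsf u_0^\pm$ carries $t=\pm\val u$, and $\mathsf c_1^\mp$ carries $t'/2$, where $t'=\mp\val v$. By (C4) and the same limiting argument, the closure of $Y^\pm$ contains $s_0(t)$ and $s_1(t'/2)$. It therefore contains
\[
\tfrac13s_0(t)+\tfrac23s_1(t'/2)=\Bigl(\tfrac23+\tfrac{t+t'}3,\ \tfrac{t+t'}3\Bigr).
\]
If $t+t'<0$, this point lies in the open triangle $\nabla$, contrary to (C4). Using both signs, we get $\val u=\val v$, so $N\in L$.

\underline{If $N\in L$, there is a tame solution}. Run the program with choices, one for each $k\in\Z$, that give $u=v$. Assign to each symbol the open half-plane above a line, as follows.
\begin{itemize}
\item For $R_l$ with $l\le2$, take the line of slope $1/4$ through $s_l(t)$, where $t$ is the value on that screen. If there is no value, use $t=1/2$.
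\item For $C_i$, take the line of slope $1/4$ through $s_0(-2)$ if pair $i$ is chosen, and through $s_0(1/2)$ otherwise.
\item For a move executed on the value $t$, take the line through $s_l(t)$ and $F$. For any other move, take the line of slope $-1$ through $F$.
\item For $Y^\pm$ at time $k^*$, take the line through $s_0(\pm\val u)$ and $s_1(\mp\val u/2)$. It passes through $(\frac23,0)$. At other times take the line $y=0$.
\end{itemize}
The coefficients are bounded independently of $N$. The lines for executed moves and for $Y^\pm$ have slope $O(\varepsilon)$. Clauses (C1) and (C3), the first clause of (C2), and the last clause of (C4) follow directly.

Suppose that a move is not executed. Then its middle clause is not in force, or one of $R_l$ and $C_i$ misses $S_l^\downarrow$. Also, $x+y$ is larger at $F$ than anywhere on $S_{l+1}^\uparrow$, so $B$ misses that triangle. Thus (C2) holds for this move.

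In each remaining clause, three lines pass through one point: the line of $B$ or $Y^\pm$, the line of a register symbol, and a screen. Their slopes increase in this order. Indeed, the register line has slope $1/4$ on the first three screens, which have slopes $1,1,4/7$. It has slope $13/4$ on the last screen, which has slope $4$. So the affine function of the register line is a positive combination of those of the other two lines. Consequently, below the screen the half-plane of the register lies in $B$ or $Y^\pm$, and above the screen the reverse inclusion holds. These are the required clauses.
\end{proof}

\section{Intractability of the planar convexity decision problem}\label{sec:main}

We now install the periodic system of Proposition~\ref{prop:system} on the last level of a ladder.

\subsection{Constants}\label{sec:constants}
Consider the affine map that sends $(x,y)$ to the point with first coordinate $qx$ and depth $q^2(x^2-3x-2y)+z_0$. It preserves the upward direction, and it turns $\sigma$ into translation of $x$ by $m=3q$ at fixed depth. Call a line \emph{relevant} if it contains a side of a clause triangle, or if it is allowed as the boundary of $X[0]$ or $X[1]$ by the bounds in the definition of $K$-tame.

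Choose an even integer $q>0$ and then a large integer $z_0$ so that, after this change of coordinates:
\begin{itemize}
\item the sides of clause triangles lie on lines $(a,h)$ with $a,h\in\Z$;
\item all relevant lines have $h\ge1$;
\item $z>(x-1)^2+1$ on all clause triangles.
\end{itemize}
Next choose $\rho\ge10$ so large that all relevant lines have $|a|<\rho/2$ and $h\le H=\rho^2$, and all clause triangles lie in the region $|x|<\rho/2$, $z<H$. Let $M\ge6\rho$ be a multiple of $m$. None of these constants depends on $N$.

Given $N$, let $n$ be the least integer with $2^{n-r}>mk^*+2M$. Then $n=O(\log N)$. We regard the coordinates just described as level-$n$ coordinates.

\subsection{Markers}
The ladder is periodic, so we need more neurons to single out the time $k$ of a timed clause. Put $a_n=km+1$. For $j=n,\dots,2$, let $a_{j-1}$ be the odd one of the two numbers $(a_j\pm1)/2$, and let $a_0=0$. Since $a_n<2^{n-r}$, we have $a_1=\dots=a_{r+1}=1$. In particular, $a_{j+1}=2a_j\pm1$ for all $j$.

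Let $\mu_j$ be the line $(a_j,1)$ of level $j$. The \textbf{marker} of the clause consists of the sets
\[
E_j=\{f_{\mu_j}>0\}\cap\{z<Z\}\qquad(0\le j\le n),
\]
each written in the coordinates of its own level. We give it the following rules.
\begin{itemize}
\item[(M)] $U_{\mu_{j+1}}\subseteq E_{j+1}$ and $W_j\cap E_{j+1}\subseteq E_j\cup U_{\mu_{j+1}}$.
\end{itemize}

\begin{lem}\label{lem:marker}
The marker and the ladder obey \textup{(M)}. Conversely, suppose that convex sets satisfy the hypotheses of Proposition~\ref{prop:pin}, obey \textup{(M)}, and have $\wt E_0\subseteq\{f_{\mu_0}\ge0\}$. Then $\wt E_n\subseteq\{f_{\mu_n}\ge0\}$.
\end{lem}

\begin{proof}
The first rule is clear. A point of $W_j$ outside $E_j\cup U_{\mu_{j+1}}$ is not above $\mu_j$, and not above one of the translates of $\mu_{j+1}$ that define $U_{\mu_{j+1}}$. By \eqref{eq:local}, that translate is $\mu_{j+1}$ itself. So the point is not in $E_{j+1}$.

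For the converse, assume that $\wt E_j\subseteq\{f_{\mu_j}\ge0\}$. In level-$j$ coordinates, $\mu_{j+1}=(a_j\pm\frac12,\frac14)$. Its point $p$ with $x=a_j\mp2$ has depth $13/2$, so $f_{\mu_j}(p)<0$. By Proposition~\ref{prop:pin}, the line $\mu_{j+1}$ is pinned and $p$ is interior to $\wt W_j$. Hence (M) makes $\wt E_{j+1}$ agree with $\wt U_{\mu_{j+1}}$ near $p$. Since $p\in I_{\mu_{j+1}}$, the line $\mu_{j+1}$ supports $\wt E_{j+1}$ locally at $p$, and therefore globally.
\end{proof}

\subsection{Main result}

\begin{thm}[Intractability of planar convexity]\label{thm:main}
The problems of deciding whether a code is planar open-convex, and whether it is planar closed-convex, are both NEXP-hard under polynomial-time many-one reductions.

More precisely, fix either notion and a set $L\in\mathrm{NE}$. From $N$ in binary, one can compute in polynomial time a code $\C_N$, with $O(\log N)$ neurons and $O(\log N)$ codewords, that is planar convex if and only if $N\in L$.
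\end{thm}

\begin{proof}
It suffices to prove the second statement. We use level-$n$ coordinates, and $\bar k$ denotes the residue of $k$ modulo $M/m$.

\underline{The code}. Take the ladder of height $n$, one marker for each timed clause, and a neuron $X_{\bar k}$ of level $n$ for each symbol $X$ and residue $\bar k$.

Let $(S,\Phi)$ be a clause. The sides of $\sigma^k(S)$ lie on lines of level $n$. For each of these three lines $\lambda$, take $U_\lambda$ if the triangle is above $\lambda$, and the complement of $U_\lambda$ otherwise. At least one complement occurs. Let $[S]_{\bar k}$ be the formula that intersects these three with $W_n$. Let $\Phi_{\bar k}$ be obtained from $\Phi$ by replacing $X$ with $X_{\bar k}$ and $X^{\rm next}$ with $X_{\overline{k+1}}$.

Let $\mathcal R$ consist of (L1), (L2), (M), and the following \emph{clause rules}.
\begin{itemize}
\item For a permanent clause and every $\bar k$: the formula $\Phi_{\bar k}$ holds on $[S]_{\bar k}$.
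\item For a clause with time $k$ and marker $(E_j)$: the formula $\Phi_{\bar k}$ holds on $[S]_{\bar k}\setminus E_n$.
\end{itemize}
Outer patterns obey the clause rules because they omit $W_n$. They obey the other rules by Lemmas~\ref{lem:ladder-rules} and~\ref{lem:marker}. Let $\C_N$ be the code of Lemma~\ref{lem:code}.

The frame and the sets of level at most $r$ do not depend on $N$, so the outer patterns form a fixed finite list. Each level has boundedly many neurons and rules. Thus we can compute $\C_N$ by testing $O(n)$ inner patterns against $O(n)$ rules.

\underline{If $N\in L$, then $\C_N$ is planar convex}. Take a $K$-tame solution, and put
\[
X_{\bar k}=\{z<Z\}\cap\bigcap_{k'\equiv k}X[k'].
\]
Together with the ladder and the markers, these sets form a graded family. By Lemma~\ref{lem:code}, we need only check the clause rules.

Let $p$ be a point of $[S]_{\bar k}$. For some $k'\equiv k$, it is not above the line of some side of $\sigma^{k'}(S)$. By \eqref{eq:local}, we have $|x-k'm|<3\rho/2+1$. Now let $k''\equiv k$ with $k''\ne k'$. The image of a relevant line under $\sigma^{k''}$ has first parameter at distance more than $M-2\rho-1>\rho+1$ from $x$. Again by \eqref{eq:local}, the point $p$ is above all such lines.

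It follows that $p\in X_{\bar k}$ if and only if $p\in X[k']$, and that $p\in X_{\overline{k+1}}$ if and only if $p\in X[k'+1]$. Moreover, $p$ lies strictly above the lower sides of $\sigma^{k'}(S)$ and weakly below its upper sides. Slightly increasing the depth of $p$ moves it into this triangle and changes none of these memberships. For a permanent clause, we conclude that $\Phi_{\bar k}$ holds at $p$. For a clause with time $k$, the extra condition $p\notin E_n$ gives $|x-km-1|<\rho+1$. This forces $k'=k$, and the same conclusion follows.

\underline{If $\C_N$ is planar convex, then $N\in L$}. Take the convex sets given by Lemma~\ref{lem:code}(2). Proposition~\ref{prop:pin} and Lemma~\ref{lem:marker} apply to them. Let $0\le k\le k^*$, and let $p\in\sigma^k(S)$ for some clause $(S,\Phi)$. We claim that the pattern of $p$ satisfies $[S]_{\bar k}$.

First, $0<z<H$ and $|x|<2^n$, so $p\in\wt W_n$. Next, let $\lambda=(a,h)$ be the line of a side of $\sigma^k(S)$. Then $|x-a|<\rho$, and the three lines $\lambda$ and $(a\pm M,h)$ are pinned. If $p$ is below $\lambda$, then $p\notin\wt U_\lambda$. Suppose that $p$ is above $\lambda$. The closure of $\wt U_\lambda$ contains $I_\lambda$. It also contains the segment joining the points of depth $h$ with first coordinates $a\pm M$. Where $|x-a|\le\rho$, that segment has depth at most $\rho^2+H-M^2<0$. So $p$ lies strictly between the two segments, and $p\in\wt U_\lambda$. This proves the claim.

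If the clause has time $k$, then $p$ is strictly below $\mu_n=(km+1,1)$ by Section~\ref{sec:constants}. So $p\notin\wt E_n$ by Lemma~\ref{lem:marker}. The clause rules now show that the sets $X[k]=\wt X_{\bar k}$ form a solution of the periodic system. By Proposition~\ref{prop:system}, we have $N\in L$.
\end{proof}

\begin{cor}\label{cor:uncond}
There is a constant $c_0>0$ such that no algorithm, even a nondeterministic one, recognizes the planar convex codes $\C$ on $n$ neurons in time $O(2^{c_0(n+|\C|)})$. Planar convexity belongs neither to NP nor to coNP.
\end{cor}

\begin{proof}
By the nondeterministic time hierarchy theorem~\cite{SFM}, some $L\in\mathrm{NE}$ is not accepted in nondeterministic time $O(N)$. For small enough $c_0$, an algorithm as in the statement, applied to $\C_N$, would accept $L$ within that time. In particular, the problem is not in NP. If it were in coNP, then $\mathrm{NEXP}\subseteq\mathrm{coNP}\subseteq\mathrm{EXP}$, so these three classes would coincide. Since EXP is closed under complements, they would also equal NP, which we have just excluded.
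\end{proof}

\section{Discussion}\label{sec:discussion}

We began by asking for a good description of the planar convex codes. In the usual complexity-theoretic sense, there is none. Suppose that a collection of obstructions is valid in the plane, and that each has a certificate that can be checked in time polynomial in the list of codewords. By Corollary~\ref{cor:uncond}, infinitely many codes avoid all of these obstructions and still fail to be planar convex. The same applies to efficiently checkable sufficient conditions: they must miss infinitely many planar convex codes. Moreover, unless $\mathrm{PSPACE}=\mathrm{NEXP}$, planar convexity cannot be reduced in polynomial time to the representability of oriented matroids, or to any other problem in $\exists\R$.

We have not determined the exact complexity class, and a factor of $\log n$ remains between the exponents in Theorem~\ref{thm:sides} and in the bound of Bukh and Jeffs.

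\begin{que}
Is planar convexity in NEXP? Is every planar convex code on $n$ neurons realized by polygons with $2^{O(n)}$ vertices?
\end{que}

Our frame relies on sets whose boundaries touch exactly, and measured place fields are not known with such precision. The ladder and the computation, on the other hand, have the same patterns for open sets as for their closures. This suggests the following question.

\begin{que}
Does Theorem~\ref{thm:main} hold for the non-degenerate realizations of Cruz, Giusti, Itskov, and Kronholm~\cite{CGIK}?
\end{que}

For the analysis of place cells, the lesson is that convexity and a two-dimensional environment do not by themselves make the problem tractable. An efficient exact test must assume more about the code or about the shapes of the place fields.

\appendix

\section{Constructing a rigid frame}\label{app:frame}

This appendix proves Proposition~\ref{prop:frame}. We first enlarge $\LL_0$ to a projectively rigid arrangement. We then show that convex sets cannot break its incidences.

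\begin{lem}\label{lem:construct}
There is a finite sequence $\LL$ of projective lines that miss $P$, including $\LL_0$ and the side lines of $\Omega$, with the following property. The first four lines are in general position, and each later line passes through two distinct crossing points of earlier lines.
\end{lem}

\begin{proof}
Describe lines by their coefficient vectors in the barycentric coordinates of $\Omega$. Lines with nonnegative coefficients miss $P$. Start with the unit vectors $e_1,e_2,e_3$ and $(1,1,1)$. We may add any vector that lies in two distinct planes, each spanned by two earlier vectors. We first construct all nonnegative integer vectors, using only such vectors.

From a positive vector $(a,b,c)$ we get $(a,b,0)$, which lies in the span of $e_1,e_2$ and in the span of $(a,b,c),e_3$. In particular, we get $(1,1,0)$ and its permutations. From $(a,0,b)$ with $a,b>0$ we get $(a,a+b,b)$, which lies in the span of $(1,1,0),(0,1,1)$ and in the span of $(a,0,b),e_2$. Hence we also get $(a,a+b,0)$. By symmetry and the Euclidean algorithm, we get all nonnegative integer vectors with a zero entry. A positive vector $(a,b,c)$ lies in the spans of $(a,b,0),e_3$ and of $(a,0,c),e_2$, so we get it too.

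Finally, every nonzero rational vector lies in two distinct planes spanned by positive integer vectors. So each line of $\LL_0$ can be added after finitely many steps.
\end{proof}

Call the crossing points of $\LL$ \textbf{vertices}. Let $\Pi$ be the complement of a projective line that misses $\overline\Omega$ and all vertices. Add further lines missing $P$ until each vertex lies on at least six lines. Let $V_0$ be an open (or closed) disk in $\Pi$ whose interior contains $\overline\Omega$ and every point of $\Pi$ where two of the lines cross.

Each line $\ell$ divides $V_0$ into two open (or closed) parts $V_\ell^\pm$, with $P\subseteq V_\ell^+$. From now on, $f_\ell$ is an affine function on $\Pi$ with the corresponding signs. Let $\mathcal F$ be the code of $V_0$ and all these parts. Property (1) of Proposition~\ref{prop:frame} is clear. For property (2), we mark the sets of another planar realization with tildes.

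\begin{lem}\label{lem:incidence}
There are points $\wt p$ for the vertices $p$, and nonconstant affine functions $\wt f_\ell$ for $\ell\in\LL$, such that:
\begin{enumerate}
\item $\pm\wt f_\ell\ge0$ on $\wt V_\ell^\pm$;
\item $\wt f_\ell(\wt p)$ and $f_\ell(p)$ have the same sign in $\{-,0,+\}$;
\item $\wt p$ is in the closure of $\wt V_\ell^\pm$ whenever $\pm f_\ell(p)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
\underline{The open case}. Let $\wt f_\ell$ separate the disjoint open convex sets $\wt V_\ell^\pm$. Fix a vertex $p$. The $m\ge6$ lines through $p$ form $2m$ sectors, indexed cyclically. Let $A_k$ be the intersection of the $m$ sets $\wt V_\ell^\pm$, with $p\in\ell$, that correspond to sector $k$.

Suppose that $i<k<j<i+m$. The cone spanned by sectors $i$ and $j$ is covered by the two open half-planes that intersect in sector $k$. This cone is an intersection of half-planes containing both sectors, so the covering is a rule of $\mathcal F$. By connectedness, every segment from $A_i$ to $A_j$ meets $A_k$.

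For each sector, choose a point of the realization whose pattern is that of the points of the sector near $p$. Let $Q$ be the convex hull of these points, and let $K_k$ be the closure of $A_k\cap Q$. By compactness, every segment from $K_i$ to $K_j$ meets $K_k$. We claim that the sets $K_k$ have a common point.

Take a smallest closed disk that meets all of them, and suppose that its radius is positive. Let $y_k$ be the point of $K_k$ nearest to its center. At least two distinct points $y,y'$ among the $y_k$ lie on the boundary circle. Otherwise, moving the center toward the only such point would allow a smaller disk.

If $y_k$ is on the circle, then it is the only point of $K_k$ in the disk. For $i<k<j<i+m$, it therefore lies on the segment $y_iy_j$, and so equals $y_i$ or $y_j$. Hence each of $y,y'$ equals $y_k$ for at least $m-1$ consecutive indices.

A run of $m-1$ consecutive sectors is split by all but two of the $m$ lines. So at least $m-4\ge2$ lines split both runs. For such a line $\ell$, both $\wt V_\ell^+$ and $\wt V_\ell^-$ have $y$ and $y'$ in their closures, so the line $yy'$ separates them. For two such lines $\ell_1,\ell_2$, the set $\wt V_{\ell_1}^+$ then misses one of $\wt V_{\ell_2}^\pm$. This contradicts the code $\mathcal F$ and proves the claim.

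Let $\wt p$ be a common point of the sets $K_k$. If $p\in\ell$, then $\wt p$ is in the closures of both $\wt V_\ell^\pm$. If $p\notin\ell$, then the appropriate set $\wt V_\ell^\pm$ contains $Q$, and hence $\wt p$. This gives (1)--(3).

\underline{The closed case}. Put $J_\ell=\wt V_\ell^+\cap\wt V_\ell^-$, and fix a vertex $p$. By the rules of $\mathcal F$, any two of the sets $J_\ell$ with $p\in\ell$ have the same nonempty intersection $O$. We claim that $O$ is a point.

Take a line $\ell_0\in\LL$ not through $p$. It crosses four lines $\ell_1,\dots,\ell_4$ through $p$, in this order. Choose $a_i\in J_{\ell_0}\cap J_{\ell_i}$ for $i=1,4$. By connectedness, the segment $a_1a_4$ contains points $a_i\in J_{\ell_i}$ for $i=2,3$. This segment lies in $J_{\ell_0}$ and so misses $O$, which shows that the four points are distinct. The whole line $a_1a_4$ misses $O$ as well. For example, a point of $O$ beyond $a_4$ would put $a_4$ in $J_{\ell_1}$, and hence in $O$.

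Suppose that $O$ has two points. They are not collinear with both $a_2$ and $a_3$; say they are not collinear with $a_2$. Then the rays from $a_2$ that meet $O$ fill an angle, and their first points in $O$ form a convex arc. Choose a point $y$ of this arc, inside the angle, at which the arc has a tangent. The tangent supports $O$ and has $a_2$ strictly on its outer side. The same then holds for $a_i$ with $i=1$ or $i=4$.

Let $\nu$ be the outer normal at $y$, and let $a\in\{a_2,a_i\}$. The directions from $y$ into $\operatorname{conv}(O\cup\{a\})$ form a convex cone whose closure contains the outer half-plane. This cone therefore contains $\nu$. So $y+t\nu\in J_{\ell_2}\cap J_{\ell_i}=O$ for small $t>0$, which is a contradiction. Thus $O$ is a single point $\wt p$, and its pattern is that of $p$.

Now let $\ell,\ell_1$ be any two lines through $p$. The sets $\wt V_{\ell_1}^\pm$ split $J_\ell\setminus\{\wt p\}$ into two nonempty, disjoint, relatively closed parts. So the convex set $J_\ell$ spans a line and has $\wt p$ in its relative interior. The same is true of $J_{\ell_1}$, which therefore crosses $J_\ell$.

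The line spanned by $J_\ell$ cuts $\wt V_0$ into two convex parts that miss $J_\ell$. By connectedness, each part lies in exactly one of $\wt V_\ell^\pm$. Both signs occur, since they occur along $J_{\ell_1}$. Taking closures, we find an affine function with $\wt V_\ell^\pm=\wt V_0\cap\{\pm\wt f_\ell\ge0\}$. Statements (1)--(3) follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}(2)]
Let $\wt\ell$ be the line $\wt f_\ell=0$. By Lemma~\ref{lem:incidence}, we have $\wt p\in\wt\ell$ if and only if $p\in\ell$. Each line has at least two vertices and each vertex is on at least two lines. Hence distinct lines and distinct vertices have distinct images, and the images of the first four lines are in general position. Let $\varphi$ be the projective transformation that takes these four lines to their images. By Lemma~\ref{lem:construct} and induction, $\varphi(\ell)=\wt\ell$ for all $\ell\in\LL$, and so $\varphi(p)=\wt p$ for all vertices.

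Write points of each affine plane as vectors with last coordinate $1$, and lift $\varphi$ to a linear map $A$. Then $Ap=\alpha_p\wt p$ and $\wt f_\ell\circ A=\beta_\ell f_\ell$ for nonzero scalars $\alpha_p,\beta_\ell$. By Lemma~\ref{lem:incidence}(2), we have $\alpha_p\beta_\ell>0$ whenever $p\notin\ell$. No two lines cover the six crossing points of four lines in general position. It follows that all $\beta_\ell$, and hence all $\alpha_p$, have the same sign.

Therefore $\varphi$ maps the convex hull of any set of vertices onto the convex hull of their images. This applies to $\overline\Omega$ and to each polygon $\overline\Omega\cap\{\pm f_\ell\ge0\}$. By Lemma~\ref{lem:incidence}(3), the image of this polygon lies in the closure of $\wt V_\ell^\pm$, so the image of its interior lies in $\wt V_\ell^\pm$. By Lemma~\ref{lem:incidence}(1), the image of its interior misses $\wt V_\ell^\mp$.
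\end{proof}

\end{document}
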